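\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\E}{E}
\newcommand{\fr}{\mathfrak}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\begin{document}

\title{Many non-naturally reductive Einstein metrics on $\G_2$ and $\E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

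\begin{abstract}
We prove that the compact Lie group $\G_2$ carries at least four, and $\E_8$ at least $13703$, pairwise non-homothetic left-invariant Einstein metrics which are not naturally reductive. The new metrics couple the simple factors of a maximal rank subalgebra $\fr{su}_2\oplus\cdots\oplus\fr{su}_2$ according to a graph. Their existence follows from explicit estimates and Brouwer's theorem.
\end{abstract}

\maketitle

\section{Introduction}

D'Atri and Ziller \cite{DZ} classified the naturally reductive left-invariant metrics on compact simple Lie groups, and asked whether a left-invariant Einstein metric can lie outside this class. Mori \cite{Mo} showed that it can, on $\SU_n$ with $n\ge6$. This leads to a quantitative problem.

\smallskip
\noindent{\bf Question.} {\it How many non-naturally reductive left-invariant Einstein metrics does a given compact simple Lie group carry, up to isometry and scale?}
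\smallskip

For the exceptional groups, the first examples are due to Arvanitoyeorgos, Mori and Sakane \cite{AMS} on $\E_6,\E_7,\E_8$, and to Chen and Liang \cite{CL} on $\F_4$. Chrysikos and Sakane \cite[Theorem 1.1]{CS} found $1,5,9,12,8$ new metrics on $\G_2,\F_4,\E_6,\E_7,\E_8$, respectively. They also observed that the Einstein metrics on $\G_2$ in \cite{GLP} are naturally reductive. Chen, Chen and Deng \cite{CCD} obtained further examples from generalized Wallach spaces, thirteen of them on $\E_8$. Another construction, based on standard triples, is due to Yan and Deng \cite{YD}. As far as we know, the metric of \cite{CS} has remained the only example on $\G_2$, and at most a few dozen are known on $\E_8$.

\begin{center}
{\small{\bf Table 1.} Non-naturally reductive Einstein metrics on $\G_2$ and $\E_8$.}\smallskip

\begin{tabular}{c|l|r|l}
$G$ & invariant under (locally) & number & source\\ \hline
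$\G_2$ & $\U_2$ & $1$ & \cite{CS}\\
 & diagonal of $(\SU_2)^2$ & $3$ & new\\ \hline
$\E_8$ & $\SO_{14}\times\U_1$ & $2$ & \cite{AMS}\\
 & $\SU_8\times\U_1$ or $\E_6\times\SU_2\times\U_1$ & $8$ & \cite{CS}\\
 & $\SO_8\times\SO_8$ or $\SO_{12}\times\SU_2\times\SU_2$ & $13$ & \cite{CCD}\\
 & diagonal of $(\SU_2)^8$ & $13703$ & new
\end{tabular}
\end{center}

We use a subgroup $K$ of maximal rank which is locally a product of copies of $\SU_2$, but among its connected subgroups we require invariance only under the diagonal. The fibre of $G\to G/K$ is then, locally, a Ledger--Obata space. Chen, Nikonorov and Nikonorova \cite{CNN} proved that the normalized scalar curvature of such a space has exponentially many critical points. We show that many fibre metrics of this kind, suitably deformed, extend to Einstein metrics on $G$. Metrics which are isometric on the fibre can give non-isometric metrics on $G$, because few permutations of the factors of $K$ extend to $G$.

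\begin{theorem}\label{main}
(a) The compact Lie group $\G_2$ admits three pairwise non-homothetic, non-naturally reductive left-invariant Einstein metrics with isometry algebra $\fr g_2\oplus\fr{su}_2$. Together with the metric of \cite{CS}, it therefore admits at least four non-naturally reductive ones.

(b) The compact Lie group $\E_8$ admits at least $13703$ pairwise non-homothetic, non-naturally reductive left-invariant Einstein metrics. Each has isometry algebra $\fr e_8\oplus\fr h$ with $\fr{su}_2\subset\fr h\subset(\fr{su}_2)^3$.
\end{theorem}

The earlier metrics in Table 1 are invariant under subgroups of maximal rank, so none of them is homothetic to one of ours. We do not improve the bounds for $\F_4,\E_6,\E_7$, and we do not decide whether the numbers in the Question are finite. All decimals below are exact constants in inequalities that can be checked by hand.

\section{Invariant metrics and the scalar curvature}

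Let $G$ be a compact connected simple Lie group, and write the Killing form of $\fr g$ as $-\nu B$ with $\nu>0$. Given a left-invariant metric $g$, choose a $B$-orthonormal basis $(X_\al)$ in which $g$ is diagonal, with eigenvalues $1/y_\al$. Put $c_{\al\be\ga}=B([X_\al,X_\be],X_\ga)$. Then (see \cite{WZ})
\begin{equation}\label{scal}
4\Scal(g)=2\nu\sum_\al y_\al-\sum_{\al,\be,\ga}c_{\al\be\ga}^2\frac{y_\al y_\be}{y_\ga}.
\end{equation}
Following Jensen's variational method \cite{Je}, we consider $\cF=4\Scal-\sum\log y_\al$. Its gradient is $g-4\Ric$, which has all the symmetries of $g$. Hence a critical point of $\cF$ among the metrics invariant under a compact group of automorphisms satisfies $\Ric=g/4$. Two such metrics are homothetic only if they are isometric.

\begin{theorem}\label{known}
Let $g$ be a left-invariant metric on $G$.

(a) \textnormal{(\cite[Theorem 3]{DZ})} If $g$ is naturally reductive, there is a closed subgroup $H$ such that $g$ is $\Ad(H)$-invariant and the $B$-orthogonal complement of $\fr h$ lies in one eigenspace of $g$.

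(b) \textnormal{(\cite{OT})} The identity component of the isometry group consists of products of left and right translations.
\end{theorem}

\begin{lemma}\label{brouwer}
Let $f=(f_1,\dots,f_m)$ be a continuous vector field on $\{x: x_i\in\Omega_i\}$. Here $\Omega_i$ is a compact interval or a solid ellipsoid, with centre $o_i$, depending continuously on $x_1,\dots,x_{i-1}$. Suppose that, for each $i$, the product $\langle f_i,x_i-o_i\rangle$ has a fixed non-zero sign when $x_i\in\partial\Omega_i$. Then $f$ has a zero.
\end{lemma}

\begin{proof}
After translation and radial rescaling, the domain is a product of unit balls. Replacing $f_i$ by $-f_i$ if necessary, all the signs are positive. Compose $x\mapsto x-f(x)$ with the nearest point projection onto the domain. This map has a fixed point by Brouwer's theorem. The point is interior by hypothesis, so $f$ vanishes there.
\end{proof}

\section{Subgroups locally isomorphic to $(\SU_2)^k$}

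Let $\fr k=(\fr{su}_2)^k\subset\fr g$, where $k$ is the rank of $G$. Let $\fr p$ be its $B$-orthogonal complement, and $\Delta$ the diagonal $\SU_2$. We give $\fr{su}_2$ the negative $\langle\ ,\ \rangle$ of its Killing form, and fix an orthonormal basis $\sigma_1,\sigma_2,\sigma_3$. Thus $-\sum\sigma_r^2$ acts by $j(j+1)/2$ in spin $j$. Write $B=\lambda_i^{-1}\langle\ ,\ \rangle$ on the $i$-th factor. We consider $\Ad(\Delta)$-invariant metrics with $\fr k\perp\fr p$, given by
\begin{equation}\label{metric}
\sum_{i,j}A_{ij}\langle X_i,X_j\rangle\ \text{ for }(X_1,\dots,X_k)\in\fr k,\qquad B(Y^{-1}\cdot,\cdot)\ \text{ on }\fr p,
\end{equation}
where $A$ and $Y$ are positive definite. Norms $\|\cdot\|$ of matrices and tensors are Hilbert--Schmidt norms.

\subsection{The scalar curvature}
Let $p_1,\dots,p_k$ be the coordinate functions on $\mathbb R^k$, with the inner product $\langle p_i,p_j\rangle=(A^{-1})_{ij}$. Add the point $p_*=0$, and renumber these $k+1$ points as $p_0,\dots,p_k$ \emph{in any order}. For $j\ge1$ let
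\[
q_j=\sum_{i<j}\mu^j_ip_i,\qquad\sum_{i<j}\mu^j_i=1,
\]
be the orthogonal projection of $p_j$ onto the affine span of the earlier points. Set
\[
h_j=|p_j-q_j|^2,\qquad \xi_j=\frac{p_j-q_j}{\sqrt{h_j}},\qquad C_j=\frac1{\sqrt{h_j}}\sum_{i<j}\mu_i^j(p_i-q_j)^{\otimes2}.
\]
The $\xi_j$ are orthonormal, $A=\sum\xi_j\otimes\xi_j$, and $\det A=\prod h_j^{-1}$. The $h_j$ and $\mu^j$ are coordinates on the set of matrices $A$. Let $(\xi_j^*)$ be the basis of $\mathbb R^k$ dual to $(\xi_j)$. For $v\in\mathbb R^k$, let $\rho_r(v)$ be the action of $(v_1\sigma_r,\dots,v_k\sigma_r)$ on $\fr p$, and write $\lambda v=(\lambda_iv_i)$.

\begin{prop}\label{functional}
Up to an additive constant,
\[
\cF=3\sum_j\bigl(h_j-\log h_j-\|C_j\|^2\bigr)+2\nu\tr Y-\log\det Y-T-U-V.
\]
Here, with Greek indices running over an eigenbasis of $Y$ in $\fr p$,
\[
T=\sum c_{\al\be\ga}^2\frac{y_\al y_\be}{y_\ga},\qquad
V=\sum_{j,r,\al,\be}\rho_r(\xi_j^*)_{\al\be}^2\Bigl(\frac{y_\al}{y_\be}+\frac{y_\be}{y_\al}-2\Bigr),
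\]
and $U=3\tr(\cE A)$, where $3\cE(v,v)=\sum_{r,\al,\be}\rho_r(\lambda v)_{\al\be}^2\,y_\al y_\be$.
\end{prop}

\begin{proof}
Sort the terms of (\ref{scal}) by the number of indices in $\fr k$, and use $\nu=\sum_{\be,\ga}c_{\al\be\ga}^2$ for $X_\al\in\fr k$. This gives $4\Scal=4\Scal_{\fr k}+2\nu\tr Y-T-U-V$.

The fibre metric is an invariant metric on $(\SU_2)^{k+1}/\Delta$, on which any $k$ of the factors act simply transitively. Changing the omitted factor translates all the points $p_i$. So, in computing $\Scal_{\fr k}$, we may assume $p_0=0$. Then
\[
\tfrac43\Scal_{\fr k}=2\tr A^{-1}-\sum_{i,j}A_{ij}\langle p_i,p_j\rangle^2
=\sum_j\Bigl(2|p_j|^2-\frac1{h_j}\Bigl\|p_j^{\otimes2}-\sum_i\mu_i^jp_i^{\otimes2}\Bigr\|^2\Bigr).
\]
The last tensor is the orthogonal sum of $h_j\xi_j^{\otimes2}$, $\sqrt{h_j}(\xi_j\otimes q_j+q_j\otimes\xi_j)$ and $-\sqrt{h_j}\,C_j$. Since $|p_j|^2=h_j+|q_j|^2$, the $j$-th summand equals $h_j-\|C_j\|^2$.
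\end{proof}

\subsection{Naturally reductive metrics and isometries}
Call a metric (\ref{metric}) \emph{separated} if $A$ is not diagonal and every eigenvalue on $\fr k$ is smaller than every eigenvalue on $\fr p$.

\begin{prop}\label{sep}
A separated metric is not naturally reductive. Its isometry algebra is $\fr g\oplus\fr h$, where
\[
\fr h\subset\{X\in\fr k: X_i=X_j\text{ whenever }A_{ij}\ne0\}.
\]
If two separated metrics are isometric, their matrices $A$ differ by a permutation of the factors of $\fr k$ which is induced by an automorphism of $\fr g$.
\end{prop}

\begin{proof}
An automorphism of $\fr g$ carrying one separated metric to another preserves $B$, and hence the spectral subspace $\fr k$. Also, $\fr k$ is its own normalizer in $\fr g$. So the subalgebra in Theorem \ref{known}(a) would lie in $\fr k$, and would equal $\fr k$ by the gap between the eigenvalues. Then $A$ would be diagonal, a contradiction.

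By Theorem \ref{known}(b), the isometry algebra is $\fr g\oplus\fr h$, where $\fr h$ consists of the $X$ for which $\operatorname{ad}X$ preserves the metric. Such an $X$ lies in $\fr k$ and satisfies $A_{ij}(X_i-X_j)=0$.

In particular, $\fr g$ is the only ideal of $\fr g\oplus\fr h$ isomorphic to $\fr g$. An isometry between separated metrics which fixes $e$ therefore normalizes the left translations, and so is an automorphism. It permutes the factors of $\fr k$ and acts on them by elements $R_i\in\SO_3$. Finally, if $A_{ij}R_iR_j^{-1}$ is a scalar matrix, the scalar is $A_{ij}$, as one sees by taking determinants.
\end{proof}

\section{Left-invariant non-naturally reductive Einstein metrics on $\G_2$}

\subsection{The homogeneous Einstein equation}
Take $\nu=1$ and $\fr k=\fr{so}_4$, with factor $1$ long and factor $2$ short. Then $\lambda=(\frac12,\frac16)$, $T=0$, and $\fr p$ is the tensor product of spins $\frac12$ and $\frac32$. Under $\Delta$ it splits as $\fr p_5\oplus\fr p_3$, of spins $2$ and $1$.

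The diagonal blocks of $\rho_r(1,0)$ are multiples of those of $\rho_r(1,1)$. Comparing Casimir values, the factor in spin $j$ is $\frac{j(j+1)+3/4-15/4}{2j(j+1)}$, that is, $\frac14$ on $\fr p_5$ and $-\frac14$ on $\fr p_3$. The sum $\sum_r\|\rho_r(1,1)\|^2$ is $15$ on $\fr p_5$ and $3$ on $\fr p_3$, while $\sum_r\|\rho_r(1,0)\|^2=3$. Hence the two diagonal blocks and the off-diagonal part of $\rho_r(v)$ have total square norms
\[
\tfrac{15}{16}(v_1+3v_2)^2,\qquad\tfrac3{16}(5v_2-v_1)^2,\qquad\tfrac{15}8(v_1-v_2)^2 .
\]
Let $Y=y(1+3z)$ on $\fr p_5$ and $Y=y(1-5z)$ on $\fr p_3$. Put $D=(1+3z)(1-5z)$ and $d=40z^2/D$. We obtain
\[
\cE_{11}=\tfrac14y^2(1-5z^2),\quad \cE_{22}=\tfrac5{36}y^2(1+11z^2),\quad \cE_{12}=\tfrac56y^2z(1+z),\quad V=3d\,|p_1-p_2|^2 .
\]

Order the points as $(*,i,j)$, where $\{i,j\}=\{1,2\}$. Write $h,h'$ for $h_1,h_2$, and $\mu^2=(b,a)$ with $a+b=1$. Then
\[
A_{ii}=\frac1h+\frac{a^2}{h'},\qquad A_{jj}=\frac1{h'},\qquad A_{12}=-\frac a{h'},\qquad |p_1-p_2|^2=h'+b^2h .
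\]
With $X=a^2b^2h^2+\cE_{jj}-2a\cE_{12}+a^2\cE_{ii}$, Proposition \ref{functional} reads
\[
\cF=3\Bigl(h+h'-\log hh'-\frac{\cE_{ii}}h-\frac X{h'}-d(h'+b^2h)\Bigr)+16y-8\log y-5\log(1+3z)-3\log(1-5z).
\]
The derivatives in $h,h',b,y,z$ are non-zero multiples of
\begin{align*}
f_1&=(1-db^2)h-1+\cE_{ii}/h-2a^2b^2h^2/h',\\
f_2&=(1-d)h'^2-h'+X,\\
f_3&=h^2ab(a-b)-a\cE_{ii}+\cE_{12}+dbhh',\\
f_4&=16y-8-6\tr(\cE A),\\
f_5&=\frac{24z}D-\frac{48z(1-z)}{D^2}(h'+b^2h)+y^2\Bigl((1+2z)\frac a{h'}+\frac32zA_{11}-\frac{11}6zA_{22}\Bigr).
\end{align*}

\subsection{Einstein metrics}
\begin{proof}[Proof of Theorem \ref{main}(a)]
Consider the following three boxes. The last two columns follow from the others.
\[
\begin{array}{c|c|ccccc|cc}
&i&h&h'&b&y&z&A_{11}\le&A_{22}\le\\ \hline
\rm I&1&[0.89,1.02]&[0.82,1]&[0.04,0.2]&[0.5,0.6]&[0,0.03]&2.248&1.22\\
\rm II&2&[0.89,1.02]&[0.82,1]&[0,0.1]&[0.5,0.6]&[0,0.03]&1.22&2.344\\
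\rm III&1&[1,1.2]&[0.76,1]&[0.35,0.5]&[0.5,0.6]&[0,0.02]&1.556&1.316
\end{array}
\]
On all of them
\[
0.0622\le\cE_{11}\le0.09,\quad0.0347\le\cE_{22}\le0.0505,\quad0\le\cE_{12}\le0.0093,\quad0\le d\le0.039,
\]
and on III also $\cE_{12}\le0.0062$ and $d\le0.017$. We have $a^2b^2h^2\le0.09(1-a^2)$ on I and $a^2b^2h^2\le0.0505(1-a^2)$ on II, so $X\le0.1405$ on both. Bounding each term separately now gives the following estimates for $f_m$ on the two faces of the $m$-th variable. (On the lower face, $f_4=-2U$.)
\[
\begin{array}{cc|lllll}
&\text{face}&f_1&f_2&f_3&f_4&f_5\\ \hline
\rm I&\text{lower}&<-0.008&<-0.007&<-0.012&<0&>0\\
&\text{upper}&>0.014&>0.016&>0.004&>0.016&<-0.05\\ \hline
\rm II&\text{lower}&<-0.05&<-0.007&<-0.025&<0&>0\\
&\text{upper}&>0.03&>0.03&>0.011&>0.2&<-0.05\\ \hline
\rm III&\text{lower}&<-0.013&<-0.003&>0.009&<0&>0\\
&\text{upper}&>0.009&>0.07&<-0.014&>0.3&<-0.07
\end{array}
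\]
By Lemma \ref{brouwer}, each box contains an Einstein metric.

These metrics are separated. Indeed $A_{12}\neq0$, the eigenvalues on $\fr k$ are at most $A_{11}/2+A_{22}/6<1.4$, and those on $\fr p$ are at least $1/0.654>1.5$. No automorphism of $\fr g_2$ exchanges the two factors, so $A_{11}$ and $A_{22}$ are isometry invariants by Proposition \ref{sep}. Since $A_{11}\ge1.62$ on I and $A_{22}\ge1.79$ on II, the three metrics are distinct. The remaining assertions follow from Proposition \ref{sep}.
\end{proof}

\section{Left-invariant non-naturally reductive Einstein metrics on $\E_8$}

\subsection{The isotropy representation}
Index an orthonormal basis $(\mathbf e_i)$ of $\mathbb R^8$ by $\mathbb F_2^3$. The roots of $\E_8$ are $\pm2\mathbf e_i$ and $\sum_{i\in S}\pm\mathbf e_i$, where $S$ runs over the $14$ affine planes. Thus $\fr k=(\fr{su}_2)^8$ and $\fr p=\bigoplus_S\fr p_S$, where $\fr p_S$ is the $16$-dimensional tensor product of the spin $\frac12$ modules of the factors in $S$. We take $\nu=15$, so that all $\lambda_i=1$.

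Each point lies in $7$ planes, and each pair of points in $3$. A plane $S$ meets each of the $12$ planes $S'\ne S,S^c$ in two points. Then $[\fr p_S,\fr p_{S'}]\subset\fr p_{S+S'}$, where $+$ is the symmetric difference, and no other brackets contribute to $T$. For a unit vector $X_\al\in\fr p_S$,
\begin{equation}\label{one}
\sum_{X_\be\in\fr p_{S'},\ X_\ga\in\fr p_{S+S'}}c_{\al\be\ga}^2=1 .
\end{equation}
Indeed, the sum is independent of $X_\al$ by Schur's lemma. It is independent of $S'$ because all roots have the same length and each root of $\fr p_S$ can be added to four roots of $\fr p_{S'}$. The twelve sums add up to $15-2\cdot4\cdot\frac38=12$.

The centre of $(\SU_2)^8$ acts on the $\fr p_S$ by distinct non-trivial characters. So the metrics invariant under this centre and $\Delta$ are exactly the metrics (\ref{metric}) with
\[
Y|_{\fr p_S}=y_S\exp Z_S,\qquad y_S=ye^{\delta_S},\qquad\sum_S\delta_S=0,
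\]
where $Z_S$ is symmetric, traceless and $\Delta$-invariant. We denote the eigenvalues of $Z=\bigoplus Z_S$ by $z_\al$. Throughout, we assume
\begin{equation}\label{ydelta}
0.055\le y\le0.0572,\qquad|\delta|\le0.1,
\end{equation}
where $|\cdot|$ is the Euclidean norm. Put $\ep_i=2\sum_{S\ni i}y_S^2$ and $\ep_*=0$. We have $\sum_{S\ni i}\delta_S\le\sqrt{3.5}\,|\delta|$, and for $|t|\le0.1$ also $e^{2t}\le1+2t+2.15t^2$ and $e^{4t}\le1+4t+9.2t^2$. Hence
\begin{equation}\label{eps}
\ep_i\le0.0485,\qquad y_S^2\le0.004,\qquad\sum_{S\ni i,j}y_S^4\le0.006366^2\quad(i\ne j).
\end{equation}
For $Z=0$ we have $\cE=\diag(\ep_i)$ and $V=0$. We therefore write
\[
\cF=3\Bigl(\sum_j(h_j-\log h_j)-F-\Pi\Bigr)+30\tr Y-T-224\log y,
\]
where
\[
F=\sum_j\|C_j\|^2+\sum_i\ep_iA_{ii},\qquad \Pi=\tr\bigl((\cE-\diag\ep)A\bigr)+V/3 .
\]
We shall find exact critical points of $F$ in the variables $\mu$, and treat $\Pi$ as a perturbation.

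\subsection{Admissible graphs}
Take a sequence of edges and triangles, called \emph{links}, and glue each link to the next at one vertex, using no vertex twice. Call the gluing vertices \emph{joints}, and attach at most one pendant edge to each joint. A graph obtained in this way is \emph{admissible}.

\begin{lemma}\label{count}
There are $18416160$ admissible graphs on the vertex set $\{*\}\cup\mathbb F_2^3$.
\end{lemma}

\begin{proof}
The joints are the cut vertices. On nine vertices there are at least two of them, and they form a path, which has two orientations. We use exponential generating functions. An extreme joint carries an edge, a triangle, two edges, or an edge and a triangle, and contributes $x(x+x^2+x^3/2)$. An inner joint contributes $x(1+x)$, and a link between joints contributes $1+x$. So the number is $9!/2$ times the coefficient of $x^9$ in
\[
\frac{x^4(1+x+\frac12x^2)^2(1+x)}{1-x(1+x)^2}=x^4\bigl(1+3x+4x^2+3x^3+\tfrac54x^4+\tfrac14x^5\bigr)\bigl(1+x+3x^2+6x^3+13x^4+28x^5+\cdots\bigr).
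\]
This coefficient is $203/2$.
\end{proof}

Fix an admissible graph $\Gamma$ together with one such description, and number its vertices $0,\dots,8$ as follows. Start at a vertex of the first link which is not a joint, and traverse the links in order. In a triangle, first list a new vertex which is not a joint, called its \emph{apex}, and then the remaining vertex. List each \emph{pendant} vertex immediately after its joint.

Each of $1,\dots,7$ is then a joint, a pendant vertex or an apex. An apex is followed by a joint or by $8$. The vertex $*$ may have any number.

\subsection{Model metrics on the fibre}
Starting from $\psi_1=\ep_0$, we proceed recursively for $l=1,\dots,8$. Put $s_l=\psi_l+\ep_l$, and choose $h_l$ in
\[
I_l=\begin{cases}[1.13-1.3s_l,\ 1.3-1.3s_l]&\text{if $l$ is an apex},\\ [0.78,1]&\text{if $l$ follows an apex},\\ [0.87,1.05]&\text{otherwise}.\end{cases}
\]
For $l\le7$, let $a_l=1-b_l$ be the solution of
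\begin{equation}\label{cubic}
a_l\ep_l-b_l\psi_l+h_l^2a_lb_l(b_l-a_l)=0
\end{equation}
which lies in $[0.9,1]$ for a joint, in $[0,0.1]$ for a pendant vertex, and in $[0.44,0.56]$ for an apex. Set
\[
\tau_l=a_lb_lh_l,\qquad\psi_{l+1}=a_l^2\ep_l+b_l^2\psi_l+\tau_l^2 .
\]
Equation (\ref{cubic}) says that $\psi_{l+1}$ is critical as a function of $a_l$. Finally put $a_0=1$, $\tau_8=0$, and
\[
\pi_{lj}=\prod_{l<m<j}b_m,\qquad g_l=\sum_{j>l}\frac{\pi_{lj}^2}{h_j},\qquad\varphi_l=h_l-1+\frac{s_l}{h_l}-2\tau_l^2g_l .
\]

\begin{lemma}\label{model}
The solutions $a_l$ exist, are unique, and depend continuously on $(\ep,h)$. Moreover:

(a) If $l$ follows an apex, then $1/16\le s_l\le0.1604$. Otherwise $\psi_l\le0.0485$ and $s_l\le0.097$.

(b) For an apex, $1\le h_l\le1.3$, $\tau_l\le0.325$ and $1\le g_l\le1.31$. Otherwise $\tau_l\le0.07$ and $g_l\le2.57$. For a pendant vertex, $g_l\le1.42$.

(c) We have $\varphi_l\le-0.014$ at the left end of $I_l$, and $\varphi_l\ge0.014$ at the right end. For an apex, $0.014$ may be replaced by $0.019$.
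\end{lemma}

\begin{proof}
We argue by induction on $l$. Put $(m,e,e')=(b_l,\ep_l,\psi_l)$ for a joint and $(m,e,e')=(a_l,\psi_l,\ep_l)$ for a pendant vertex. Then $e\le0.0485$, and (\ref{cubic}) becomes
\[
h_l^2m(1-m)(1-2m)+me'-(1-m)e=0.
\]
On $[0,0.1]$ the left side increases strictly from a non-positive to a positive value. Its unique zero minimizes $\psi_{l+1}$ on this interval, so $\psi_{l+1}\le e$. Also $h_l^2m(1-2m)\le e$, whence $\tau_l\le\frac98e/h_l\le0.07$.

For an apex, put $a_l=\frac12+t$. The left side of (\ref{cubic}) is $\frac12(\ep_l-\psi_l)+t(s_l-2h_l^2a_lb_l)$, which decreases strictly for $|t|\le0.06$. It changes sign, because $\frac12|\ep_l-\psi_l|+0.06s_l<0.028<0.12\cdot0.2464$. Its zero maximizes
\[
\psi_{l+1}=\tfrac14s_l+\tfrac1{16}h_l^2+t(\ep_l-\psi_l)-t^2\bigl((\tfrac12-t^2)h_l^2-s_l\bigr).
\]
The last bracket is at least $0.399$, so
\[
\tfrac1{16}\le\psi_{l+1}\le\tfrac14s_l+\tfrac{1.69}{16}(1-s_l)^2+0.0015\le0.1119 .
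\]
This proves existence, uniqueness, (a), and the bounds for $\tau_l$. Continuity follows from uniqueness.

The bounds for $g_l$ follow by downward induction from $g_l=h_{l+1}^{-1}+b_{l+1}^2g_{l+1}$. We get $g_l\le1.31$ if $l+1$ is a joint or $8$, $g_l\le1.42$ if it is an apex, and $g_l\le2.57$ if it is pendant.

For (c), suppose first that $l$ is not an apex. At the left end, $\varphi_l\le-0.22+0.1604/0.78$ or $\varphi_l\le-0.13+0.097/0.87$. At the right end, $\varphi_l\ge0.05-2\cdot0.07^2\cdot2.57$. For an apex, the two ends give, respectively,
\begin{align*}
\varphi_l&\le0.13-0.3s_l-2\cdot0.2464^2(1.13-1.3s_l)^2<-0.019,\\
\varphi_l&\ge0.3-0.531s_l-0.277(1-s_l)^2>0.019.\qedhere
\end{align*}
\end{proof}

The \emph{model metric} $A^0$ has coordinates $h_j$ and $\mu^j_i=a_i\pi_{ij}$. Equivalently, $\mu^{l+1}=a_l\mathbf 1_l+b_l\mu^l$, where $\mathbf 1_l$ is the unit mass at $l$. From now on, $\mu^j$, $q_j$ and $\xi_j$ refer to the model.

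We regard $\xi_j$ also as the vector $(\mathbf 1_j-\mu^j)/\sqrt{h_j}\in\mathbb R^9$. Correspondingly, we extend every matrix $A$ to a symmetric $9\times9$ matrix with zero row sums.

\begin{lemma}\label{matrix}
We have $0.95\le A^0_{ll}\le3.853$, $\|A^0\|_{\rm op}\le7.71$ and $\tr A^0\le18.4$. After deleting the row and column $*$, the off-diagonal part has norm at most $4.31$. Moreover, $0.29\le-A^0_{ij}\le1.29$ if $ij$ is an edge of $\Gamma$, and $0\le-A_{ij}^0\le0.115$ for all other $i\ne j$.
\end{lemma}

\begin{proof}
From $A^0=\sum\xi_j\otimes\xi_j$ we get, with the convention $h_0^{-1}=0$,
\[
A^0_{ll}=h_l^{-1}+a_l^2g_l,\qquad -A^0_{ij}=\mu^j_i(1-\tau_jg_j)/h_j\quad(i<j).
\]
Lemma \ref{model} gives the bounds on the diagonal. The off-diagonal entries are non-positive, so $\|A^0\|_{\rm op}\le2\max A^0_{ll}$.

We have $|\mu^j|^2\le1$, and $|\mu^j|^2\le0.51$ if $j$ follows an apex. Hence $|\xi_j|^2\le2/0.87$ in $\mathbb R^9$, which bounds the trace, and $\sum_{i<j}(A_{ij}^0)^2\le0.87^{-2}$. Deleting $*$ removes one of these eight sums entirely, and $14/0.87^2<4.31^2$.

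If $j$ does not follow an apex, it has one earlier neighbour. There $\mu^j$ has mass at least $0.81$, and its other masses are at most $0.1$. If $j$ follows an apex, $\mu^j$ has mass at least $0.44\cdot0.81$ at each of the two earlier neighbours, and at most $0.056$ elsewhere. Together with Lemma \ref{model}(b), this gives the last assertion.
\end{proof}

\subsection{The Einstein equation along the fibre}
Let $N$ be a strictly lower triangular $8\times8$ matrix, with rows $N_j$. Put $n=\|N\|$ and $L=(1-N)^{-1}$. Let $A$ be the metric with orthonormal coframe $\xi_j-\sum_lN_{jl}\xi_l$. It has the same $h_j$ as the model, and weights
\[
\mu^j+\eta^j,\qquad\eta^j=\sqrt{h_j}\sum_lN_{jl}\xi_l .
\]
So $N$ is an affine coordinate for the weights. We now expand $F$ in $N$.

For the model, $\sqrt{h_{l+1}}\,C_{l+1}=\tau_l\xi_l^{\otimes2}+b_l\sqrt{h_l}\,C_l$. Hence $C_j$ has matrix
\[
M_j=\sum_{l<j}\kappa_{jl}E_{ll},\qquad\kappa_{jl}=\tau_l\pi_{lj}/\sqrt{h_j},\qquad\sum_j\kappa_{jl}^2=\tau_l^2g_l,
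\]
where the $E_{ll}$ are matrix units. Changing the weights adds $\sum_i\eta^j_i(p_i-q_j)^{\otimes2}-(\sum_i\eta^j_ip_i)^{\otimes2}$ to $\sqrt{h_j}\,C_j$. Since $q_j-q_l=\sum_{l\le m<j}a_m\sqrt{h_m}\,\xi_m$, the coefficient of $N_{jl}$ in the change of $C_j$ is
\[
\sqrt{h_l}(b_l-a_l)E_{ll}-M_l-\sum_{l<m<j}a_m\sqrt{h_m}(E_{ml}+E_{lm}),
\]
and the quadratic term is $-\sqrt{h_j}N_j^TN_j$. Passing to the new coframe replaces a matrix $M$ by $L^TML$. So, for the metric $A$,
\[
C_j=M_j+L^T(D_j+W_j)L,\qquad W_j=-\sqrt{h_j}\,N_j^TN_j-N^TM_jN .
\]
Here $D_j$ is symmetric, with diagonal part $\sum_lN_{jl}\bigl(\sqrt{h_l}(b_l-a_l)E_{ll}-M_l\bigr)$ and off-diagonal entries
\[
(D_j)_{ml}=\kappa_{jm}N_{ml}-a_m\sqrt{h_m}\,N_{jl}\qquad(l<m<j).
\]
Both $D_j$ and $W_j$ are supported on indices less than $j$. With $e_j=(\sqrt{\ep_i}\,\xi_j(i))_i\in\mathbb R^9$, we have
\begin{equation}\label{FN}
F=\sum_j\Bigl(\|C_j\|^2+\Bigl|e_j-\sum_lN_{jl}e_l\Bigr|^2\Bigr).
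\end{equation}

The $j$-th summand is the square norm of $u_j+\sum_lN_{jl}v_l+O(n^2)$, where
\[
u_j=(M_j,e_j),\qquad v_l=\bigl(\sqrt{h_l}(b_l-a_l)E_{ll},0\bigr)-u_l .
\]
By induction, $\psi_j=h_j\|M_j\|^2+\sum_i\ep_i(\mu^j_i)^2$. It follows that $|u_j|^2=s_j/h_j$, and that $\langle u_j,u_l\rangle=\pi_{lj}(b_l\psi_l-a_l\ep_l)/\sqrt{h_jh_l}$ for $l<j$. Hence (\ref{cubic}) gives
\begin{equation}\label{orth}
\langle u_j,v_l\rangle=\langle v_j,v_l\rangle=0\quad(l<j),\qquad d_l:=|v_l|^2=h_l-4\tau_l+s_l/h_l .
\end{equation}
In particular, no summand of (\ref{FN}) has a linear term.

The quadratic part splits by columns of $N$. For the $l$-th column, write $x_j=N_{jl}$ and $o_{jm}=(D_j)_{ml}$. Its contribution is
\[
Q_l(x)=\sum_{j>l}(d_l-2\tau_l\pi_{lj})x_j^2+\sum_{l<m<j}\bigl(2o_{jm}^2+4\kappa_{jl}x_mo_{jm}-2\kappa_{jl}\kappa_{jm}x_m^2\bigr).
\]
Let $Q=\sum Q_l$. Let $c$ be the total norm of the first order terms $(D_j,-\sum_lN_{jl}e_l)_j$, so that the $l$-th column contributes $d_l|x|^2+2|o|^2$ to $c^2$. Write $N=N^++N^-$, where $N^-$ consists of the entries $N_{l+1,l}$ with $l$ an apex, and put $JN=N^+-N^-$.

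\begin{lemma}\label{hessian}
The formula $\|N\|_*^2=Q(N^+)-Q(N^-)$ defines a norm, with $n\le1.72\|N\|_*$ and $c\le1.3\|N\|_*$.
\end{lemma}

\begin{proof}
We treat each column separately. For $l<m$,
\[
\sum_{j>m}(8\kappa_{jl}^2+2\kappa_{jl}\kappa_{jm})=8(\tau_l\pi_{lm})^2b_m^2g_m+2(\tau_l\pi_{lm})b_m\tau_mg_m .
\]
We have $\tau_l\pi_{lm}\le0.07$, unless $l$ is an apex and $m=l+1$. Outside that case, Lemma \ref{model}(b) bounds the sum by $0.07$, for each of the three types of $m$. Now use $4\kappa xo\ge-\frac12o^2-8\kappa^2x^2$. If $l$ is not an apex, or if $x_{l+1}=0$, we obtain
\[
Q_l(x)\ge\sum_j(d_l-2\tau_l\pi_{lj}-0.07)x_j^2+1.5|o|^2 .
\]

Suppose $l$ is not an apex. Then $h_l+s_l/h_l\ge0.86$, so $d_l\ge0.58$. It follows that $Q_l\ge0.37|x|^2$ and $d_l|x|^2+2|o|^2\le1.57Q_l$.

Suppose $l$ is an apex, put $m=l+1$, and split $x=x^++x^-$ and $o=o^++o^-$ as above. For $j>m$ we have $2\tau_l\pi_{lj}\le0.065$ and $o^+_{jm}=-a_m\sqrt{h_m}\,x_j$. So $|o^+|^2\ge0.63|x^+|^2$, and
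\[
Q_l(x^+)\ge d_l|x^+|^2+1.28|o^+|^2\ge0.8|x^+|^2 .
\]
Furthermore $d_l\le0.116$, $d_l-2\tau_l\le-0.381$, $\sum_j\kappa_{jm}^2\le0.0126$ and $\sum_{j>m}\kappa_{jl}\kappa_{jm}\le0.006$. Therefore
\[
Q_l(x^-)=\Bigl(d_l-2\tau_l+2\sum_{j>m}(\kappa_{jm}^2+\kappa_{jl}\kappa_{jm})\Bigr)x_m^2\le-0.34x_m^2 .
\]
Finally, $2|o|^2\le\frac{17}8|o^+|^2+34|o^-|^2$ and $|o^-|^2\le0.0126x_m^2$. These give $d_l|x|^2+2|o|^2\le1.69\,(Q_l(x^+)-Q_l(x^-))$.
\end{proof}

\begin{lemma}\label{fibre}
Suppose $\|N\|_*\le0.01$.

(a) We have $\|A-A^0\|\le0.19$ and $\tr A\le19.1$, and $|A_{ij}-A^0_{ij}|\le0.072$ for $i\neq j$.

(b) If $\|N\|_*=0.01$, the derivative of $F$ in the direction $JN$ is at least $1.19\cdot10^{-4}$.

(c) The derivative of $\sum(h_j-\log h_j)-F$ with respect to $\log h_l$, the weights of $A$ being fixed, differs from $\varphi_l$ by at most $0.013$ for an apex, and by at most $0.008$ otherwise.
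\end{lemma}

\begin{proof}
By Lemma \ref{hessian}, $n\le0.0172$ and $c\le0.013$. The same bounds hold for $JN$.

(a) In the model coframe, $A-A^0$ has matrix $N^TN-N-N^T$. Hence $\|A-A^0\|\le7.71(\sqrt2\,n+n^2)$ and $\tr A\le(1+n)^2\tr A^0$. Since $N$ is strictly triangular,
\[
|A_{ij}-A_{ij}^0|\le n\bigl(A^0_{ii}A^0_{jj}+(A^0_{ij})^2\bigr)^{1/2}+3.853\,n^2\le0.072 .
\]

(b) The quadratic part contributes $2\|N\|_*^2=2\cdot10^{-4}$. To bound the higher terms, split $W=(W_j)$ by rows of $N$. This gives $\|W\|\le\max_m(h_m+\tau_m^2g_m)^{1/2}n^2\le1.2n^2$, and the same argument bounds the polarization of $W$. Next,
\[
\|C_j\|^2=\|M_j\|^2+2\langle M_j,D_j+W_j\rangle+2\langle LM_jL^T-M_j,D_j+W_j\rangle+\|L^T(D_j+W_j)L\|^2 .
\]
The entry $\kappa_{j,j-1}$ does not contribute to the third term, because $D_j+W_j$ is supported on indices less than $j$. The other entries satisfy $\sum_{j>l+1}\kappa_{jl}^2=\tau_l^2b_{l+1}^2g_{l+1}\le0.084^2$.

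Expand $L=\sum N^k$ and apply the Cauchy--Schwarz inequality. The terms of $F$ of degree at least three are then majorized, as multilinear expressions, by those of
\[
P(c,n)=\frac{(c+1.2n^2)^2}{(1-n)^4}+0.168\Bigl(\frac1{(1-n)^2}-1\Bigr)(c+1.2n^2)-c^2-0.336\,cn .
\]
So their derivative along $JN$ is at most $(c\partial_c+n\partial_n)P(0.013,0.0172)<0.81\cdot10^{-4}$ in absolute value.

(c) For fixed weights, $(C_j)_{lm}$ is proportional to $\sqrt{h_lh_m/h_j}$. So the derivative equals
\[
h_l-1+(\text{$l$-th summand of (\ref{FN})})-2\sum_j(C_j^2)_{ll},
\]
which is $\varphi_l$ for $N=0$. The non-linear part of $(C_j)_j$ has norm at most $(c+1.2n^2)(1-n)^{-2}-c\le0.00083$. By (\ref{orth}) and $|u_l|\le0.454$, the difference from $\varphi_l$ is at most
\[
2\cdot0.454\cdot0.00083+3\cdot0.0139^2+4\tau_l\sqrt{g_l}\,(\omega+0.00083),\qquad\omega^2=\sum_j(D_j)_{ll}^2 .
\]
If $l$ is not an apex, use $\tau_l\sqrt{g_l}\le0.1123$ and $\omega\le c$. For an apex, use $\tau_l\sqrt{g_l}\le0.372$ and $\omega\le(h_l(b_l-a_l)^2+\tau_l^2g_l)^{1/2}n\le0.0069$.
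\end{proof}

\subsection{The Einstein equation along the base}
We keep the assumption $\|N\|_*\le0.01$. Put $\|Z\|_A^2=\sum_{j,r}\|[\rho_r(\xi_j^*),Z]\|^2$, where $(\xi_j^*)$ is now the dual basis belonging to $A$.

\begin{lemma}\label{Z}
We have
\[
\|Z\|_A^2\ge0.78\|Z\|^2,\qquad 32\|Z\|^2\le\sum c_{\al\be\ga}^2(z_\al+z_\be-z_\ga)^2\le40\|Z\|^2 .
\]
\end{lemma}

\begin{proof}
As a $\fr k$-module, $\operatorname{End}\fr p_S$ is the tensor product of the modules $\mathbb R\oplus\fr{su}_2$ over $i\in S$. Write $Z_S=\sum_{I\subset S}Z_S^I$ accordingly. Only sets with $|I|\ge2$ occur, since $Z_S$ is traceless and $\Delta$-invariant. The components are orthogonal for both norms.

Let $j$ be the last vertex of $I$. On $I$, the coordinates of $\xi_j^*$ are a constant plus $\sqrt{h_j}\mathbf 1_j$. The constant does not contribute to the commutator, by $\Delta$-invariance. Hence $\sum_r\|[\rho_r(\xi_j^*),Z_S^I]\|^2=h_j\|Z_S^I\|^2$, which proves the first inequality.

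By (\ref{one}), the second sum equals $36\|Z\|^2-2\sum c_{\al\be\ga}^2z_\al z_\be$. Each pair $(S,S')$ contributes to the last sum a $\fr k$-invariant bilinear form in $(Z_S,Z_{S'})$. This form has norm at most $1$ by (\ref{one}), and involves only $I=S\cap S'$ by Schur's lemma. Every pair $I$ lies in three planes, so $|\sum c_{\al\be\ga}^2z_\al z_\be|\le2\|Z\|^2$.
\end{proof}

From now on assume
\begin{equation}\label{Zball}
\|Z\|_A^2\le0.78\cdot0.07^2=0.003822 .
\end{equation}
Then $\|Z\|\le0.07$ and $V\le1.002\|Z\|_A^2\le0.00383$.

Write $\cE=\diag\ep+\cE_1+\cE_2$, with $\cE_1$ linear in $Z$. The matrix $\cE_1$ has zero diagonal, and
\[
(\cE_1)_{ij}=\frac23\sum_{S\ni i,j}y_S^2\langle K_{ij},Z_S^{\{i,j\}}\rangle,\qquad K_{ij}=\sum_r\rho_r(\mathbf e_i)^T\rho_r(\mathbf e_j).
\]
On $\fr p_S$ the operator $K_{ij}$ has eigenvalues $\frac18$ and $-\frac38$, of multiplicities $12$ and $4$, so its square norm is $\frac34$. For $\cE_2$ we use $0\le e^u-1-u\le0.525u^2$, where $u=z_\al+z_\be$. With (\ref{eps}) we find
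\[
\|\cE_1\|\le\sqrt{2/3}\cdot0.006366\|Z\|\le0.0052\|Z\|,\qquad\cE_2\ge0,\qquad3\tr\cE_2\le0.525\cdot0.004\cdot6\|Z\|^2 .
\]
Thus $\|\cE-\diag\ep\|\le0.00039$. By Lemmas \ref{matrix} and \ref{fibre}(a), $\|A\|_{\rm op}\le7.9$, and the off-diagonal part of the $8\times8$ matrix $A$ has norm at most $4.5$. If $U_S$ denotes the contribution of $\fr p_S$ to $U$, the same estimates give
\begin{equation}\label{UZ}
|3\tr(\cE_1A)|\le0.0702\|Z\|,\qquad\sum_S\bigl|U_S-U_S|_{Z=0}\bigr|\le0.0055 .
\end{equation}
Also, $V$ is the trace of $A^{-1}$ against a positive semidefinite form. So if a variation of $A$ has matrix $H$ in an orthonormal coframe of $A$, then
\begin{equation}\label{Pi}
|d\Pi|\le(7.9\cdot0.00039+V/3)\|H\|\le0.0044\|H\| .
\end{equation}

\begin{lemma}\label{base}
With $A$ held fixed, $\partial_y\cF$ is negative at $y=0.055$ and positive at $y=0.0572$. The radial derivative of $\cF$ in $Z$ is negative when equality holds in (\ref{Zball}). The radial derivative in $\delta$ is negative when $|\delta|=0.1$.
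\end{lemma}

\begin{proof}
\noindent{\bf The variable $y$.} We have $y\partial_y\cF=30\tr Y-T-224-2U$. The operator $\log(Y/y)$ is traceless, with square norm at most $0.165$ and eigenvalues $|w_\al|\le0.17$. By (\ref{one}), $\sum c_{\al\be\ga}^2(w_\al+w_\be-w_\ga)^2\le60\cdot0.165$. Since $0\le e^u-1-u\le0.6u^2$ for $|u|\le0.51$, we get
\[
4026y\le30\tr Y-T\le4035y .
\]
Together with $0\le2U\le6\cdot0.0489\cdot19.1<5.7$, this gives both signs.

\smallskip
\noindent{\bf The variable $Z$.} Replace $Z$ by $tZ$ and differentiate at $t=1$. The term $30\tr Y$ contributes at most $30ye^{0.1}\cdot1.036\|Z\|^2$.

In $T$, each exponent $u=z_\al+z_\be-z_\ga$ satisfies $|u|\le0.07\sqrt3$, and $c^2_{\al\be\ga}e^u$ has coefficient at least $ye^{-0.1\sqrt3}$. The terms linear in $u$ cancel, by (\ref{one}) and $\tr Z_S=0$, and $u(e^u-1)\ge0.939u^2$. By Lemma \ref{Z}, $30\tr Y-T$ therefore contributes at most $(34.35-25.26)y\|Z\|^2\le0.52\|Z\|^2$.

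Since $U$ is convex in $t$, the term $-U$ contributes at most $0.0702\|Z\|$, by (\ref{UZ}). Since $u\sinh u\ge u^2$, the term $-V$ contributes at most $-2\|Z\|_A^2$. The total is at most
\[
0.002548+0.004914-0.007644<0 .
\]

\noindent{\bf The variable $\delta$.} Put $r=|\delta|=0.1$, and suppose first that $Z=0$. By (\ref{one}), the radial derivative of $30\tr Y-T$ is $16y\Phi$, where
\[
\Phi=30\sum_S\delta_Se^{\delta_S}-\sum_{|S\cap S'|=2}ue^u,\qquad u=\delta_S+\delta_{S'}-\delta_{S+S'},
\]
and the pairs are ordered. Let $\delta^\pm_S=\frac12(\delta_S\pm\delta_{S^c})$ and $\Theta=\sum\delta_S\delta_{S'}\delta_{S+S'}$. For fixed $S$, the twelve values $\delta_{S'}$ add up to $-2\delta_S^+$. We use $ue^u\ge u+u^2+u^3/2$, and $te^t\le t+t^2+t^3/2+0.171t^4$ for $|t|\le0.1$. This gives
\[
\Phi\le-6r^2-4|\delta^+|^2+\sum_S\delta_S^+\bigl(15(\delta_S^+)^2+33(\delta_S^-)^2\bigr)+3\Theta+5.2r^4 .
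\]
The middle sum is at most $33r^2|\delta^+|/\sqrt2\le4|\delta^+|^2+34.1r^4$. Also $\Theta\le r^2\sum|\delta_S|\le\sqrt{14}\,r^3$. Hence $\Phi\le-0.0448$ and $16y\Phi\le-0.0394$.

The term $-U$ contributes at most $-12y^2\sum_iA_{ii}t_i$, where $t_i=\sum_{S\ni i}\delta_S$. The incidence numbers $7$ and $3$ give $\sum t_i=0$ and $|t|\le2r$. The vector $(A_{ii}-2.4)_{i\neq*}$ has norm at most $1.453\sqrt8+0.19<4.32$. So this contribution is less than $0.034$.

Now restore $Z$. The contribution of $30\tr Y$ changes by at most $30ye^{0.1}r\cdot0.52\|Z\|^2<0.0005$. That of $T$ changes by at most $ye^{0.1\sqrt3}\sqrt3\,r\cdot0.53\cdot40\|Z\|^2<0.0013$, by Lemma \ref{Z}. That of $U$ changes by at most $2r\cdot0.0055$, by (\ref{UZ}). Finally, $V$ does not depend on $\delta$. The total is less than $-0.0394+0.034+0.0029<0$.
\end{proof}

\subsection{Einstein metrics}
\begin{proof}[Proof of Theorem \ref{main}(b)]
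Fix an admissible graph $\Gamma$. We apply Lemma \ref{brouwer} to the variables $y,\delta,h_1,\dots,h_8,N,Z$, in this order. Their domains are given by (\ref{ydelta}), $h_l\in I_l$, $\|N\|_*\le0.01$ and (\ref{Zball}). Each depends continuously on the earlier variables. The components of the vector field are as follows.

For $y$, $\delta$ and $Z$ we take the partial gradients of $\cF$ at fixed $A$. They have the required signs by Lemma \ref{base}.

For $h_l$ we take $\partial\cF/\partial\log h_l$ at fixed weights and fixed $Y$. By (\ref{Pi}), the corresponding derivative of $\Pi$ is at most $0.0044$ in absolute value. Lemmas \ref{model}(c) and \ref{fibre}(c) then give the required signs, because $0.013+0.0044<0.019$ and $0.008+0.0044<0.014$.

For $N$ we take $J\nabla_N\cF$. The variation of $A$ along $JN$ has matrix $H=-(JN)L-((JN)L)^T$, so $\|H\|\le\sqrt2\,n/(1-n)$. By (\ref{Pi}) we have $|d\Pi|<1.1\cdot10^{-4}$, which is smaller than the bound in Lemma \ref{fibre}(b). So $\langle J\nabla_N\cF,N\rangle<0$ on the boundary.

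At a zero of this vector field all partial derivatives of $\cF$ vanish. We obtain an Einstein metric $g_\Gamma$ with $\Ric=g_\Gamma/4$. By Lemmas \ref{matrix} and \ref{fibre}(a), its matrix $A$ determines $\Gamma$: two vertices are adjacent if and only if $A_{ij}<-1/5$.

The metric is separated. Indeed, $\Gamma$ has an edge avoiding $*$, the eigenvalues on $\fr k$ are at most $7.9$, and those on $\fr p$ are at least $e^{-0.17}/0.0572>14$. By Proposition \ref{sep}, $g_\Gamma$ is not naturally reductive. Since $\Gamma\setminus\{*\}$ has at most three components, its isometry algebra is as stated.

An automorphism of $\fr e_8$ preserving $\fr k$ permutes the modules $\fr p_S$. It therefore permutes the factors of $\fr k$ by an affine map of $\mathbb F_2^3$, and there are $1344$ such maps. By Proposition \ref{sep}, at most $1344$ graphs give metrics in one isometry class. By Lemma \ref{count}, the number of classes is at least $18416160/1344>13702$.
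\end{proof}

\begin{thebibliography}{CNN}
\bibitem[AMS]{AMS} A. Arvanitoyeorgos, K. Mori and Y. Sakane, \emph{Einstein metrics on compact Lie groups which are not naturally reductive}, Geom. Dedicata 160 (2012), 261--285.
\bibitem[CCD]{CCD} H. Chen, Z. Chen and S. Deng, \emph{New non-naturally reductive Einstein metrics on exceptional simple Lie groups}, arXiv:1612.09373.
\bibitem[CL]{CL} Z. Chen and K. Liang, \emph{Non-naturally reductive Einstein metrics on the compact simple Lie group $F_4$}, Ann. Global Anal. Geom. 46 (2014), 103--115.
\bibitem[CNN]{CNN} Z. Chen, Yu. G. Nikonorov and Yu. Nikonorova, \emph{Invariant Einstein metrics on Ledger--Obata spaces}, arXiv:1605.04747.
\bibitem[CS]{CS} I. Chrysikos and Y. Sakane, \emph{Non-naturally reductive Einstein metrics on exceptional Lie groups}, arXiv:1511.03993.
\bibitem[DZ]{DZ} J. E. D'Atri and W. Ziller, \emph{Naturally reductive metrics and Einstein metrics on compact Lie groups}, Mem. Amer. Math. Soc. no. 215 (1979).
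\bibitem[GLP]{GLP} G. W. Gibbons, H. L\"u and C. N. Pope, \emph{Einstein metrics on group manifolds and cosets}, arXiv:0903.2493.
\bibitem[Je]{Je} G. R. Jensen, \emph{The scalar curvature of left-invariant Riemannian metrics}, Indiana Univ. Math. J. 20 (1971), 1125--1144.
\bibitem[Mo]{Mo} K. Mori, \emph{Left invariant Einstein metrics on $SU(n)$ that are not naturally reductive}, Master's thesis, Osaka University, 1994.
\bibitem[OT]{OT} T. Ochiai and T. Takahashi, \emph{The group of isometries of a left invariant Riemannian metric on a Lie group}, Math. Ann. 223 (1976), 91--96.
\bibitem[WZ]{WZ} M. Wang and W. Ziller, \emph{Existence and non-existence of homogeneous Einstein metrics}, Invent. Math. 84 (1986), 177--194.
\bibitem[YD]{YD} Z. Yan and S. Deng, \emph{Einstein metrics on compact simple Lie groups attached to standard triples}, Trans. Amer. Math. Soc. 369 (2017).
\end{thebibliography}

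\end{document}
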